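\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title{A short proof of the TAP equations\\ in the generic mixed $p$-spin models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Tang proved that, at every temperature, the local magnetization of a pure state of a generic mixed $p$-spin model approximately solves the Thouless-Anderson-Palmer (TAP) equations. We give a short proof of their theorem. The Onsager correction is the divergence of a vector field on the space of cavity couplings, and a single Gaussian inequality bounds the error in the TAP equation in terms of the fluctuations of the overlap within the pure state. The proof uses no central limit theorem, no truncation of the mixture, and no appeal to ultrametricity.
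\end{abstract}

\section{Introduction}

Thouless, Anderson, and Palmer \cite{TAP} predicted that the magnetizations of the Sherrington-Kirkpatrick (SK) model satisfy the naive mean-field equations once a reaction term is subtracted from each local field. At low temperature the Gibbs measure splits into many pure states, and the prediction concerns each of them separately. Chen and Tang \cite{CT} established it for the generic mixed $p$-spin models. The purpose of this paper is to give a simpler proof of their result.

Fix $h>0$ and real numbers $(\beta_p)_{p\ge2}$ with $\sum_p2^p\beta_p^2<\infty$, and put $\zeta(s)=\sum_p\beta_p^2s^p$. On $\Sigma_N=\{-1,1\}^N$ consider the Hamiltonian
\[
H_N(\sigma)=\sum_{p\ge2}\frac{\beta_p}{N^{(p-1)/2}}\sum_{\substack{i_1,\ldots,i_p\le N\\ \text{distinct}}}g_{i_1,\ldots,i_p}\sigma_{i_1}\cdots\sigma_{i_p}+h\sum_{i=1}^N\sigma_i,
\]
whose couplings are independent standard Gaussian variables. Let $G_N=e^{H_N}/Z_N$ be the Gibbs measure, and let $\la\cdot\ra$ be the average over independent samples from $G_N$. For $x,y\in\mathbb R^N$ set $R(x,y)=N^{-1}\sum_ix_iy_i$ and $\|x\|^2=R(x,x)$, and write $R_{\ell,\ell'}=R(\sigma^\ell,\sigma^{\ell'})$. The Parisi measure $\mu_P$ is the probability measure on $[0,1]$ that minimizes the Parisi formula \cite{AC,Pan14,Tal06}, and $q_P$ is the maximum of its support.

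The model is \emph{generic} if the constants and the powers $t^p$ with $\beta_p\ne0$ span a dense subspace of $C[0,1]$. We use genericity only through two standard facts, which are also inputs in \cite{CT}; see \cite{Pan08,Pan10}, \cite[Section 3.7]{Pan13}, and Remark \ref{rem:conv}.
\begin{itemize}
\item[(P1)] The law of $R_{1,2}$ under $\E\la\cdot\ra$ converges weakly to $\mu_P$.
\item[(P2)] (Ghirlanda-Guerra identities.) For $n\ge1$, any continuous function $f$ of $(R_{\ell,\ell'})_{\ell<\ell'\le n}$, and any $\psi\in C[-1,1]$, as $N\to\infty$,
\[
\E\la f\psi(R_{1,n+1})\ra=\frac1n\E\la f\ra\,\E\la\psi(R_{1,2})\ra+\frac1n\sum_{\ell=2}^n\E\la f\psi(R_{1,\ell})\ra+o(1).
\]
\end{itemize}

Given $\epsilon>0$ and a sample $\alpha\sim G_N$, the pure state of $\alpha$ is
\[
\Sigma_N^\alpha=\{\sigma\in\Sigma_N:R(\sigma,\alpha)>q_P-\epsilon\}.
\]
Write $G_N^\alpha$ for $G_N$ conditioned on $\Sigma_N^\alpha$, and $\la\cdot\ra^\alpha$ for the corresponding average. The cavity field at the last site is the polynomial
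\[
X(x)=\sum_{p\ge2}\frac{\beta_p}{N^{(p-1)/2}}\sum_{\substack{i_1,\ldots,i_p\text{ distinct}\\ N\in\{i_1,\ldots,i_p\}}}g_{i_1,\ldots,i_p}\prod_{s:\,i_s\ne N}x_{i_s},\qquad x\in[-1,1]^N.
\]

\begin{theorem}[TAP equations, \cite{CT}]\label{thm:main}
In a generic model, the local magnetization $m=\la\sigma\ra^\alpha$ satisfies
\begin{equation}\label{eq:TAP}
\lim_{\epsilon\downarrow0}\limsup_{N\to\infty}\E\Bigl\la\Bigl|m_N-\tanh\Bigl(X(m)+h-\zeta''(\|m\|^2)(1-\|m\|^2)m_N\Bigr)\Bigr|^2\Bigr\ra=0.
\end{equation}
Here the outer average is over $\alpha$, and $\epsilon$ runs through values with $\mu_P(\{q_P-\epsilon\})=0$.
\end{theorem}

Apart from (P1) and (P2), our proof needs only Gaussian integration by parts and the Gaussian Poincar\'e inequality.

\begin{remark}[Conventions]\label{rem:conv}
The cited works allow repeated indices in $H_N$. This changes the covariance by $O(1)$ and does not affect their arguments. They prove the convergence of $\E\la\psi(R_{1,2})\ra$ and (P2) for $\psi(t)=t^p$ with $\beta_p\ne0$, and the general case follows by approximation. Density on $[0,1]$, rather than on $[-1,1]$, is enough because every limit law $\mu$ of $R_{1,2}$ lives on $[0,1]$ when $h>0$.

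To see this, note that by M\"untz's theorem either the odd or the even powers present, together with the constants, already span a dense subspace of $C[0,1]$. In the odd case, $\mu((0,1])-\mu([-1,0))=\mu_P((0,1])$. This equals $1$, since for $h>0$ the origin violates the self-consistency equation that holds on the support of $\mu_P$ \cite[Proposition 1]{Chen}. In the even case, $|R_{1,2}|$ has limit law $\mu_P$. If some odd $p$ is present, comparing $p$-th moments gives $\mu([-1,0))=0$. If none is, this is Talagrand's positivity theorem \cite[Section 14.12]{Tal2}.
\end{remark}

\subsection{Related works}

{\bf The TAP Equations.} For the SK model at high temperature, proofs were given by Talagrand \cite{Tal1}, Chatterjee \cite{Cha}, and Adhikari-Brennecke-von Soosten-Yau \cite{ABSY}. For generic models with $\mu_P(\{q_P\})>0$, Auffinger-Jagannath \cite{AJ} obtained equations in which the average of $X(\sigma)$ over a pure state takes the place of $X(m)$. The pure states $\Sigma_N^\alpha$ come from Chen-Panchenko \cite{CP}.

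The closest work is \cite{CT}. Its proof passes to a system of $N-1$ spins, deduces the concentration of the overlap from ultrametricity \cite{PanUM}, truncates the sum over $p$ by fourth moment estimates, and computes each remaining term with a multivariate central limit theorem. None of these steps appears below. (For mixtures with odd terms, ultrametricity still enters the proof of the Parisi formula, on which (P1) and (P2) rest.) We do keep the change of measure of \cite[Lemma 3.2]{CT}, in a two-sided form.

\smallskip

{\noindent\bf The Onsager Correction as a Divergence.} Our main tool, Lemma \ref{lem:gauss}, combines the Poincar\'e inequality with the classical formula for the second moment of a Gaussian divergence. Chatterjee \cite{Cha} brought this formula to the TAP equations as his ``approximation lemma'' and used it within Stein's method to find the law of the local fields. Bolthausen \cite{Bol} described the Onsager term as an It\^o-type correction, and Gufler-Schertzer-Schmidt \cite{GSS} used the divergence itself as the correction in an iterative scheme. Here we compare the Gaussian divergence directly with the effective field on the last spin, so no limit law has to be identified.

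\smallskip

{\noindent\bf Non-generic Models.} A recent preprint of Aronow-Lopatto \cite[Theorems 1.1 and 1.2]{AL} proves (P1) and (P2) for mixed even models with $h\ne0$. Granting their result, our proof also gives \eqref{eq:TAP} for the SK model at every temperature. Theorem \ref{thm:main} does not depend on \cite{AL}.

\subsection{Organization of the paper}

Section \ref{sec:sketch} fixes notation and outlines the argument. Section \ref{sec:pure} shows that the overlap concentrates within a pure state. Section \ref{sec:gauss} contains the Gaussian inequality and the change of measure, and Section \ref{sec:TAP} uses them to prove Theorem \ref{thm:main}.

\section{Proof Sketch}\label{sec:sketch}

\subsection{Notations}

\begin{notation}
We write $q=q_P$ and assume that $0<\epsilon<1$, $\mu_P(\{q-\epsilon\})=0$, and $N>2/\epsilon$. The letter $C$ and the constants in $O(\cdot)$ depend only on $(\beta_p)$ and $h$. For nonempty $S\subseteq\Sigma_N$, $\la\cdot\ra_S$ is the average under $G_N$ conditioned on $S$. The joint law of the disorder and $\alpha\sim G_N$ is $\PP$. A random variable $Y=Y_{N,\epsilon}$ is \emph{negligible} if
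\[
\lim_{\epsilon\downarrow0}\limsup_{N\to\infty}\PP(|Y|>t)=0\quad\text{for all }t>0.
\]
The quantity inside the absolute value in \eqref{eq:TAP} is bounded, so it suffices to show that it is negligible.
\end{notation}

\begin{notation}
For nonempty $I\subseteq\{1,\ldots,N-1\}$ and $p=|I|+1$, let $g_I$ be the sum of the $p!$ couplings indexed by the orderings of $I\cup\{N\}$, divided by $\sqrt{p!}$. Set
\[
\Phi_I(x)=\frac{\beta_p\sqrt{p!}}{N^{(p-1)/2}}\prod_{i\in I}x_i.
\]
Then $g=(g_I)$ is a finite-dimensional standard Gaussian vector, and
\[
X(x)=g\cdot\Phi(x),\qquad H_N(\sigma)=H'(\sigma)+\sigma_N\bigl(X(\sigma)+h\bigr),
\]
where $H'$ is independent of $g$, and neither $H'$ nor $\Phi$ depends on the last coordinate. For vectors indexed by $I$, the dot product and the norm $|\cdot|$ are not normalized. The operators $\partial_I$, $\nabla$, and $\dv$ act on $g$ with $H'$ and $\alpha$ held fixed.
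\end{notation}

Let $\Phi'(x)z$ be the derivative of $\Phi$ at $x$ in the direction $z$. For $x,y\in[-1,1]^N$ and $z\in[-2,2]^N$, we have $|\Phi(x)|^2\le\zeta'(1)$ and
\begin{align}
\Phi(x)\cdot\Phi(y)&=\zeta'(R(x,y))+O(1/N),\label{eq:K}\\
\bigl(\Phi'(x)z\bigr)\cdot\Phi(y)&=\zeta''(R(x,y))R(z,y)+O(1/N).\label{eq:dK}
\end{align}
Indeed,
\[
\Phi(x)\cdot\Phi(y)=\sum_{p\ge2}\frac{p\beta_p^2}{N^{p-1}}\sum_{i_1,\ldots,i_{p-1},N\text{ distinct}}\ \prod_{s=1}^{p-1}x_{i_s}y_{i_s},
\]
and summing over all of $\{1,\ldots,N\}^{p-1}$ instead gives $\zeta'(R(x,y))$. The missing tuples form a fraction at most $p^2/N$ of the total. Each product is bounded by $1$, its derivative in the direction $z$ is bounded by $2p$, and $\sum_pp^4\beta_p^2<\infty$.

\subsection{Proof sketch of Theorem \ref{thm:main}}

For a mean-zero function $u$ of $g$ and a vector field $v$, Lemma \ref{lem:gauss} says that
\[
u\approx g\cdot v-\dv v
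\]
as soon as $\nabla u\approx v$ and the Jacobian of $v$ is small. We take $u$ to be the effective field on the last spin, so that $m_N\approx\tanh(u+h)$. It has mean zero because it is odd in $g$. We take $v=\Phi(m)$, so that $g\cdot v=X(m)$. One differentiation expresses $\nabla u$ and the Jacobian of $v$ as Gibbs averages. The concentration of the overlap then verifies both conditions and identifies $\dv v$ with the Onsager correction.

\section{The overlap within a pure state}\label{sec:pure}

Let $B$ be the set of $\sigma\in\Sigma_N^\alpha$ that stay in $\Sigma_N^\alpha$ when the last spin is flipped. It contains $\alpha$, since $N>2/\epsilon$. This section proves the following.

\begin{prop}[Concentration of the overlap]\label{prop:pure}
Both $\Delta:=\la|R_{1,2}-q|\ra^\alpha$ and $1-G_N^\alpha(B)$ are negligible.
\end{prop}

We first check that the weight $W=G_N(\Sigma_N^\alpha)$ is not too small. This is a standard consequence of the Ghirlanda-Guerra identities; compare \cite[Lemma 3]{CP} and \cite[Chapter 2]{Pan13}.

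\begin{lemma}\label{lem:mass}
For fixed $\epsilon$, $\lim_{\delta\downarrow0}\limsup_{N\to\infty}\PP(W<\delta)=0$. In particular, if $Y\ge0$ and $\E\la W^kY\ra\to0$ as $N\to\infty$ for some fixed $k$, then $Y\to0$ in probability.
\end{lemma}

\begin{proof}
Take a continuous $\psi:[-1,1]\to[0,1]$ with $\psi=1$ on $[-1,q-\epsilon]$ and $\psi(q)=0$. Since $q$ is in the support of $\mu_P$, we have $a:=1-\int\psi\,d\mu_P>0$. Let $c_n=\E\la\prod_{\ell=2}^{n+1}\psi(R_{1,\ell})\ra$, with $c_0=1$. By (P1), (P2), and $\psi\le1$,
\[
c_n\le\frac{1-a}{n}c_{n-1}+\frac{n-1}{n}c_{n-1}+o(1)=\Bigl(1-\frac an\Bigr)c_{n-1}+o(1).
\]
Also $c_n\ge\E\la(1-W)^n\ra\ge(1-\delta)^n\PP(W<\delta)$. So the limit in the statement is at most $\prod_{j\le n}(1-a/j)$, which tends to $0$ as $n\to\infty$.
\end{proof}

The next argument is a finite-$N$ substitute for the fact that the asymptotic Gibbs measure lives on a sphere of radius $\sqrt q$, see \cite[Chapter 2]{Pan13}.

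\begin{proof}[\bf Proof of Proposition \ref{prop:pure}]
Fix $\epsilon$. Any $\sigma\in\Sigma_N^\alpha\setminus B$ has $|R(\sigma,\alpha)-(q-\epsilon)|\le2/N$. By (P1) and $\mu_P(\{q-\epsilon\})=0$, it follows that $\E\la W(1-G_N^\alpha(B))\ra\to0$. Lemma \ref{lem:mass} gives the second assertion.

For the first, let $\eta=\la(R_{1,2}-q)_+\ra$, so that $\E\eta\to0$ by (P1). For every nonempty $S\subseteq\Sigma_N$,
\begin{equation}\label{eq:bary}
\|\la\sigma\ra_S\|^2-q\le\la(R_{1,2}-q)_+\ra_S\le\frac{\eta}{G_N(S)^2}.
\end{equation}
For $y\in\mathbb R^N$ let $S(y)=\{\sigma\in\Sigma_N:R(\sigma,y)\ge q-\epsilon\}$. If $\|y\|^2\le q-3\epsilon$ and $S(y)$ is nonempty, then $b=\la\sigma\ra_{S(y)}$ satisfies $\|b\|^2\ge2R(b,y)-\|y\|^2\ge q+\epsilon$. Hence \eqref{eq:bary} gives
\[
G_N(S(y))\le\sqrt{\eta/\epsilon}\qquad\text{whenever }\|y\|^2\le q-3\epsilon.
\]
Fix an integer $k\ge1/\epsilon$, and let $\bar\sigma=k^{-1}\sum_{\ell\le k}\sigma^\ell$ and $A=\{\|\bar\sigma\|^2\le q-3\epsilon\}$. If $\sigma^1,\ldots,\sigma^k\in\Sigma_N^\alpha$, then $\alpha\in S(\bar\sigma)$. Averaging over $\alpha$ first, we get
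\[
\bigl\la W^k\la\one_A\ra^\alpha\bigr\ra=\bigl\la\one_A\one_{\{\sigma^1,\ldots,\sigma^k\in\Sigma_N^\alpha\}}\bigr\ra\le\bigl\la\one_AG_N(S(\bar\sigma))\bigr\ra\le\sqrt{\eta/\epsilon}.
\]
By Lemma \ref{lem:mass}, both $\la\one_A\ra^\alpha$ and $\eta/W^2$ tend to $0$ in probability as $N\to\infty$. Now
\[
\|m\|^2+\frac1k\ge\la\|\bar\sigma\|^2\ra^\alpha\ge q-3\epsilon-\la\one_A\ra^\alpha.
\]
Together with \eqref{eq:bary}, this yields
\[
\Delta=q-\|m\|^2+2\la(R_{1,2}-q)_+\ra^\alpha\le4\epsilon+\la\one_A\ra^\alpha+\frac{2\eta}{W^2}.\qedhere
\]
\end{proof}

We record that, by Jensen's inequality,
\begin{equation}\label{eq:jensen}
\la|R(m,\sigma)-q|\ra^\alpha\le\Delta\qquad\text{and}\qquad\bigl|\|m\|^2-q\bigr|\le\Delta.
\end{equation}

\section{Two Gaussian estimates}\label{sec:gauss}

\begin{lemma}\label{lem:gauss}
Let $g$ be a standard Gaussian vector in $\mathbb R^d$. Let $u:\mathbb R^d\to\mathbb R$ and $v:\mathbb R^d\to\mathbb R^d$ be smooth, with bounded derivatives of every positive order. If $\E u(g)=0$, then
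\[
\E\bigl(u-g\cdot v+\dv v\bigr)^2\le\E|\nabla u-v|^2+\E\sum_{i,j}\partial_iv_j\,\partial_jv_i.
\]
\end{lemma}

\begin{proof}
Put $\partial^*v=g\cdot v-\dv v$. Integration by parts reads $\E[f\,\partial^*v]=\E[\nabla f\cdot v]$. Using it twice, together with $\partial_i\partial^*v=v_i+\partial^*(\partial_iv)$, we obtain
\[
\E(\partial^*v)^2=\sum_i\E[v_i\,\partial_i\partial^*v]=\E|v|^2+\E\sum_{i,j}\partial_jv_i\,\partial_iv_j.
\]
Moreover $\E[u\,\partial^*v]=\E[\nabla u\cdot v]$, and $\E u^2\le\E|\nabla u|^2$ by the Poincar\'e inequality. Expanding $\E(u-\partial^*v)^2$ gives the claim.
\end{proof}

To apply this lemma we need $\alpha$ to be independent of $g$. Let $G'$ be the probability measure on $\Sigma_N$ proportional to $e^{H'}$, with average $\la\cdot\ra'$. Let $\QQ$ be the joint law of the disorder and $\alpha\sim G'$. Under $\QQ$, the vector $g$ is standard Gaussian and independent of $(H',\alpha)$. Only the law of $\alpha$ changes: $m$, $\Delta$, and $B$ remain the same functions of the disorder and $\alpha$.

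\begin{lemma}\label{lem:change}
Every event $A$ satisfies $\PP(A)^2\le C\QQ(A)$ and $\QQ(A)^2\le C\PP(A)$. Thus $\PP$ and $\QQ$ have the same negligible random variables.
\end{lemma}

\begin{proof}
Let $\Lambda(\sigma)=\sigma_N(X(\sigma)+h)$. The density $D=d\PP/d\QQ=G_N(\alpha)/G'(\alpha)$ satisfies
\[
D^{-1}=\bigl\la e^{\Lambda(\sigma)-\Lambda(\alpha)}\bigr\ra',\qquad D^2\le\bigl\la e^{2(\Lambda(\alpha)-\Lambda(\sigma))}\bigr\ra',
\]
the latter by Jensen's inequality. For fixed $\sigma$ and $\alpha$, the variable $\Lambda(\sigma)-\Lambda(\alpha)$ is Gaussian and independent of $H'$, with mean in $[-2h,2h]$ and variance at most $4\zeta'(1)$. Hence $\E_\QQ D^{-1}\le C$ and $\E_\QQ D^2\le C$. Now apply the Cauchy-Schwarz inequality to $\PP(A)=\E_\QQ[D\one_A]$ and to $\QQ(A)=\E_\QQ[D^{-1/2}\cdot D^{1/2}\one_A]$.
\end{proof}

\section{From the effective field to the TAP equations}\label{sec:TAP}

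Throughout this section,
\[
v=\Phi(m),\qquad\text{so that}\qquad g\cdot v=X(m).
\]

\subsection{The effective field on the last spin}

Let $B^\pm=\{\sigma\in B:\sigma_N=\pm1\}$ and define
\[
u(g)=\frac12\log\frac{T(g)}{T(-g)},\qquad\text{where}\quad T(g)=\sum_{\sigma\in B^+}e^{H'(\sigma)+g\cdot\Phi(\sigma)}.
\]
Flipping the last spin maps $B^+$ onto $B^-$ and preserves $H'$ and $\Phi$. Therefore $Z_NG_N(B^\pm)=e^{\pm h}T(\pm g)$, and so $\la\sigma_N\ra_B=\tanh(u+h)$. It follows that
\begin{equation}\label{eq:cavity}
|m_N-\tanh(u+h)|\le2\bigl(1-G_N^\alpha(B)\bigr)
\end{equation}
and
\begin{equation}\label{eq:half}
G_N^\alpha(B^\pm)=\frac{G_N^\alpha(B)}{1+e^{\mp2(u+h)}}\ge\frac12e^{-2|u+h|}G_N^\alpha(B).
\end{equation}
Since $u$ is odd, its mean with respect to $g$ is zero.

\begin{lemma}\label{lem:grad}
We have $\lim_{\epsilon\downarrow0}\limsup_{N\to\infty}\E_\QQ|\nabla u-v|^2=0$.
\end{lemma}

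\begin{proof}
Differentiating $u$ gives
\[
\nabla u=\tfrac12\bigl(\la\Phi(\sigma)\ra_{B^+}+\la\Phi(\sigma)\ra_{B^-}\bigr).
\]
Thus $|\nabla u|^2\le\zeta'(1)$, and $\E_\QQ u^2\le\zeta'(1)$ by the Poincar\'e inequality. By \eqref{eq:K},
\begin{align*}
K&:=(\Phi(\sigma^1)-v)\cdot(\Phi(\sigma^2)-v)\\
&\phantom{:}=\zeta'(R_{1,2})-\zeta'(R(m,\sigma^1))-\zeta'(R(m,\sigma^2))+\zeta'(\|m\|^2)+O(1/N),
\end{align*}
so \eqref{eq:jensen} gives $\la|K|\ra^\alpha\le C(\Delta+1/N)$. Since $|\la\Phi(\sigma)\ra_{B^\pm}-v|^2=\la K\ra_{B^\pm}$, we conclude from \eqref{eq:half} that
\[
|\nabla u-v|^2\le\max_\pm\frac{\la|K|\ra^\alpha}{G_N^\alpha(B^\pm)^2}\le Ce^{4|u+h|}\,\frac{\Delta+1/N}{G_N^\alpha(B)^2}.
\]
Under $\QQ$, the last fraction is negligible by Proposition \ref{prop:pure} and Lemma \ref{lem:change}, and $u$ is tight uniformly in $N$ and $\epsilon$. So $|\nabla u-v|^2$ is negligible. It is also bounded by $4\zeta'(1)$, and the lemma follows.
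\end{proof}

\subsection{The Onsager correction as a divergence}

\begin{lemma}\label{lem:onsager}
For every realization of the disorder and every $\alpha$,
\[
\bigl|\dv v-\zeta''(\|m\|^2)(1-\|m\|^2)m_N\bigr|+\Bigl|\sum_{I,J}\partial_Iv_J\,\partial_Jv_I\Bigr|\le C\Bigl(\Delta+\frac1N\Bigr).
\]
\end{lemma}

\begin{proof}
The set $\Sigma_N^\alpha$ does not depend on $g$, so $\partial_Im=\la\sigma_N\Phi_I(\sigma)(\sigma-m)\ra^\alpha$. By the chain rule,
\[
\partial_Iv=\bigl\la\sigma_N\Phi_I(\sigma)\,\Phi'(m)(\sigma-m)\bigr\ra^\alpha.
\]
With $L(\sigma^1,\sigma^2)=\bigl(\Phi'(m)(\sigma^1-m)\bigr)\cdot\Phi(\sigma^2)$, this gives
\[
\dv v=\la\sigma_NL(\sigma,\sigma)\ra^\alpha,\qquad\sum_{I,J}\partial_Iv_J\,\partial_Jv_I=\bigl\la\sigma_N^1\sigma_N^2L(\sigma^1,\sigma^2)L(\sigma^2,\sigma^1)\bigr\ra^\alpha.
\]
By \eqref{eq:dK},
\[
L(\sigma^1,\sigma^2)=\zeta''(R(m,\sigma^2))\bigl(R_{1,2}-R(m,\sigma^2)\bigr)+O(1/N).
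\]
Hence $|L|\le C$, and $\la|L(\sigma^1,\sigma^2)|\ra^\alpha\le C(\Delta+1/N)$ by \eqref{eq:jensen}. This bounds the second term.

For the first term, take $\sigma^1=\sigma^2=\sigma$, so that $R_{1,2}=1$. The function $t\mapsto\zeta''(t)(1-t)$ is Lipschitz on $[-1,1]$, and $\la|R(m,\sigma)-\|m\|^2|\ra^\alpha\le2\Delta$. Therefore
\[
\bigl\la\bigl|L(\sigma,\sigma)-\zeta''(\|m\|^2)(1-\|m\|^2)\bigr|\bigr\ra^\alpha\le C(\Delta+1/N),
\]
and it remains to recall that $\la\sigma_N\ra^\alpha=m_N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

For fixed $N$, $H'$, and $\alpha$, every derivative of $u$ or $v$ of positive order is a polynomial in conditional Gibbs averages of fixed functions of $\sigma$, and is therefore bounded. So Lemma \ref{lem:gauss} applies under $\QQ$, conditionally on $(H',\alpha)$. With Lemma \ref{lem:onsager}, it gives
\[
\E_\QQ\Bigl(u-X(m)+\zeta''(\|m\|^2)(1-\|m\|^2)m_N\Bigr)^2\le2\E_\QQ|\nabla u-v|^2+C\Bigl(\E_\QQ\Delta+\frac1N\Bigr).
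\]
The right side vanishes as $N\to\infty$ and then $\epsilon\downarrow0$, by Lemma \ref{lem:grad} and because $\Delta$ is bounded and negligible under $\QQ$. By Lemma \ref{lem:change},
\[
u-X(m)+\zeta''(\|m\|^2)(1-\|m\|^2)m_N
\]
is negligible under $\PP$. So is $m_N-\tanh(u+h)$, by \eqref{eq:cavity} and Proposition \ref{prop:pure}. Since $\tanh$ is Lipschitz, the quantity inside the absolute value in \eqref{eq:TAP} is negligible. It is bounded by $2$, which proves \eqref{eq:TAP}. \qed

\end{document}
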